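\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\hp}{\mathbb P}
\newcommand{\hq}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\We}{\mathrm{We}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\begin{document}

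\title[Oldroyd-B fluids: the full range of coupling parameters]
{Uniform global existence for Oldroyd-B fluids in exterior domains: The full range of coupling parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Oldroyd-B fluids in an exterior domain with no-slip boundary conditions. Global strong solutions are constructed for small data, with bounds which are uniform in the coupling parameter $\alpha\in(0,1]$. The endpoint is the Maxwell fluid, which has no solvent viscosity, and it is approached at the rate $1-\alpha$, uniformly in time. The data have to lie within distance $O(1-\alpha)$ of data compatible with the Maxwell system. Both the compatibility conditions and the factor $1-\alpha$ are shown to be sharp for the uniform bound.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The velocity $u$, the pressure $p$ and the symmetric elastic stress $\tau$ of an Oldroyd-B fluid \cite{Old} in a domain $\Omega\subset\R^3$ satisfy
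\begin{equation}\label{OB}
\left\{\begin{array}{rcll}
\Rey(\partial_tu+u\cdot\nabla u)-(1-\alpha)\Delta u+\nabla p&=&\dv\tau&\text{in }\Omega\times(0,T),\\
\dv u&=&0&\text{in }\Omega\times(0,T),\\
\We(\partial_t\tau+u\cdot\nabla\tau+g_a(\tau,\nabla u))+\tau&=&2\alpha D(u)&\text{in }\Omega\times(0,T),\\
u&=&0&\text{on }\partial\Omega\times(0,T),\\
(u,\tau)(0)&=&(u_0,\tau_0)&\text{in }\Omega.
\end{array}\right.
\end{equation}
Here $\Rey,\We>0$ are the Reynolds and Weissenberg numbers, $D(u)$ and $W(u)$ are the symmetric and skew parts of $\nabla u=(\partial_ju_i)_{i,j}$, and
\[
g_a(\tau,\nabla u)=\tau W(u)-W(u)\tau-a(D(u)\tau+\tau D(u)),\qquad a\in[-1,1].
\]
The number $1-\alpha$ is the quotient of the retardation time and the relaxation time. For $\alpha=1$ one obtains the \emph{Maxwell fluid}, and no equation in \eqref{OB} contains a diffusion term.

In \emph{bounded domains}, Guillop\'e and Saut \cite{GS} obtained global strong solutions for small data and small $\alpha$, and Molinet and Talhouk \cite{MT} admitted every fixed $\alpha<1$. In \emph{exterior domains}, these two steps were taken by Hieber, Naito and Shibata \cite{HNS} and by Fang, Hieber and Zi \cite{FHZ}. For $\Omega=\R^3$, critical spaces are treated in \cite{CM,ZFZ} and decay rates in \cite{HWZ,HNNP}. These works use the viscosity $1-\alpha$ to absorb the derivative in $g_a$, so their smallness conditions degenerate as $\alpha\to1$.

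\emph{Uniformity in $\alpha$} was achieved by Zi \cite{Zi} for $\Omega=\R^3$ and small \emph{analytic} data; in finite regularity his result requires $g_a$ to be dropped. Analytic data are also used in the recent work \cite{GH} on the compressible Maxwell fluid. For related systems without viscosity, Kim \cite{Kim} found small global solutions in the whole space under an integral constitutive law, and Hrusa and Renardy \cite{HR} and Renardy \cite{Ren} solved the Dirichlet problem for incompressible elastic and hypoelastic materials locally in time. That elasticity can prevent strong boundary layers in the inviscid limit was observed by Wang and Xie \cite{WX} for a compressible model in the half plane; see also \cite{GWX}.

In this paper we show that the global bound of \cite{FHZ} holds, in the same norms, \emph{uniformly for $\alpha\in(0,1]$}, and we identify the data for which this is the case. We thereby obtain global solutions for the Maxwell fluid in the presence of a boundary, and we justify the limit $\alpha\to1$ for all times. In the whole space, the analyticity required in \cite{Zi} is replaced by $H^3$-regularity.

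As in \cite{MT,FHZ}, we take the divergence of the stress equation. As in \cite{HR,Ren}, we then regard $g_a$ as a part of a symmetric quasilinear wave operator, differentiate along particle paths, and recover space derivatives from elliptic estimates. For $\Rey=\We=1$ and $\nu=1-\alpha$ the linear model is
\[
\partial_t^2u+\partial_tu+Au+\nu A\partial_tu=0,
\]
with $A$ the Stokes operator. The main difficulty is that the hyperbolic estimate needs three time derivatives of $u$, while viscous solutions with $H^2$-data have only one. Moreover, the compatibility conditions for $\nu>0$ and $\nu=0$ differ, which creates an initial layer. We replace two of the derivatives by resolvent regularizations on the two time scales $\nu$ and $\sqrt\nu$, and choose their initial values so as to absorb this layer.

To state the results, let $\hp$ be the Helmholtz projection onto $L^2_\sigma$, let $V=H^1_0\cap L^2_\sigma$, and let $A=-\hp\Delta$ with $D(A)=H^2\cap V$. All stresses are symmetric. A \emph{strong solution} on $[0,T]$ is a solution with
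\begin{gather*}
u\in C([0,T];D(A))\cap L^2(0,T;H^3),\qquad \partial_tu\in L^2(0,T;V),\\
\nabla p\in L^2(0,T;H^1),\qquad\tau\in C([0,T];H^2).
\end{gather*}
With $J=[0,\infty)$ we put
\[
\|(u,\tau)\|_X=\|(u,\tau)\|_{L^\infty(J;H^2)}+\|(\nabla u,\tau)\|_{L^2(J;H^2)}+\|\partial_tu\|_{L^2(J;H^1)}.
\]
For data $(u_*,\tau_*)\in D(A)\times H^2$, the Maxwell system prescribes the following initial values of $\partial_tu$, $\partial_t\tau$ and $\partial_t^2u$:
\begin{align*}
v_1&=\hp(\Rey^{-1}\dv\tau_*-u_*\cdot\nabla u_*),\\
\sigma_1&=\We^{-1}(2D(u_*)-\tau_*)-u_*\cdot\nabla\tau_*-g_a(\tau_*,\nabla u_*),\\
v_2&=\hp(\Rey^{-1}\dv\sigma_1-v_1\cdot\nabla u_*-u_*\cdot\nabla v_1).
\end{align*}
We call $(u_*,\tau_*)$ \emph{compatible} if $u_*\in H^3$, $v_1\in D(A)$ and $v_2\in V$, and then write
\[
[u_*,\tau_*]=\|u_*\|_{H^3}+\|\tau_*\|_{H^2}+\|v_1\|_{H^2}+\|v_2\|_{H^1}.
\]
This notion does not involve $\alpha$. The following is our main result.

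\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be an exterior or a bounded domain of class $C^3$, or let $\Omega=\R^3$. There are $\ve_0,C>0$, depending only on $\Omega$, $\Rey$ and $\We$, with the following property. Let $\alpha\in(0,1]$, $0<\ve\le\ve_0$ and $(u_0,\tau_0)\in D(A)\times H^2$, and suppose that
\begin{equation}\label{small}
[u_*,\tau_*]\le\ve,\qquad\|u_0-u_*\|_{H^2}+\|\tau_0-\tau_*\|_{H^2}\le(1-\alpha)\ve
\end{equation}
for some compatible pair $(u_*,\tau_*)$.
\begin{enumerate}
\item System \eqref{OB} has a unique global strong solution, and $\|(u,\tau)\|_X\le C\ve$.
\item If $(u^M,\tau^M)$ denotes the solution for $\alpha=1$ with data $(u_*,\tau_*)$, then
\[
\sup_{t\ge0}\big(\|u(t)-u^M(t)\|_{L^2}+\|\tau(t)-\tau^M(t)\|_{L^2}\big)\le C(1-\alpha)\ve .
\]
\end{enumerate}
\end{theorem}

The choice $(u_*,\tau_*)=0$ gives the global solutions of \cite{FHZ}, with the explicit threshold $(1-\alpha)\ve_0$. The choice $(u_*,\tau_*)=(u_0,\tau_0)$ gives one threshold for all $\alpha\in(0,1]$. If $\Omega=\R^3$, every pair in $(H^3\cap L^2_\sigma)\times H^3$ is compatible, so smallness in $H^3$ suffices. For general $\Omega$, compatible pairs are constructed in Remark \ref{many}.

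Our second result shows that both parts of \eqref{small} are sharp.

\begin{theorem}\label{sharp}
Let $\Omega$ be as above. There are $\delta_0,C,c>0$ such that the following holds.
\begin{enumerate}
\item Let $(u_0,\tau_0)\in D(A)\times H^2$. If for a sequence $\alpha_k\uparrow1$ system \eqref{OB} has global strong solutions with $\|(u_k,\tau_k)\|_X\le\delta\le\delta_0$, then $(u_0,\tau_0)$ is compatible and $[u_0,\tau_0]\le C\delta$.
\item If $\partial\Omega\neq\emptyset$, there is $\sigma\in H^2$ such that for $0<1-\alpha\le c$ and $0<\lambda\le1$, any global strong solution with data $(0,\lambda\sigma)$ satisfies
\[
\|(u,\tau)\|_X\ge c\min\Big\{\frac{\lambda}{1-\alpha},\frac1{\sqrt{1-\alpha}}\Big\}.
\]
\end{enumerate}
\end{theorem}

Thus, if there is a boundary, the bound of \cite{FHZ} is not uniform in $\alpha$ on any ball around $0$ in $D(A)\times H^2$, and $1-\alpha$ cannot be replaced in \eqref{small} by a quantity of larger order. Theorem \ref{sharp} concerns the uniform bound. We do not decide whether all data in some fixed ball of $D(A)\times H^2$ generate global solutions for every $\alpha<1$.

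\section{Preliminaries}
\noindent
Measuring time in units of $\We$, length in units of $(\We/\Rey)^{1/2}$, and $\tau,p$ in units of $\We^{-1}$, we may assume that $\Rey=\We=1$. We set
\[
\nu=1-\alpha,\qquad h=\sqrt\nu .
\]
Constants in $\les$ and $O(\cdot)$ depend only on $\Omega$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, and $L^qH^k=L^q(0,T;H^k)$. Further, $\hq=I-\hp$, $G_2=\hq L^2$, and $f*g$ is a bilinear expression with bounded constant coefficients. We use without comment the inequality $\|v\|_{L^6}\les\|\nabla v\|$ on $H^1_0$, the equality $V=\{v\in H^1_0:\dv v=0\}$, and the product rules
\begin{equation}\label{prod}
H^2\cdot H^s\subset H^s\quad(0\le s\le2),\qquad H^1\cdot H^1\subset H^{1/2},\qquad H^1\cdot H^{1/2}\subset L^2 .
\end{equation}
We begin with two known results.

\begin{lemma}[{\cite{Galdi}, \cite[Section 2]{FHZ}}]\label{stokes}
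The projection $\hp$ is bounded on $H^1$. If $j\in\{0,1\}$, $v\in D(A)$ and $Av\in H^j$, then $\|\nabla v\|_{H^{j+1}}\les\|Av\|_{H^j}+\|\nabla v\|$.
\end{lemma}

\begin{proposition}[{\cite{GS}, \cite[Proposition 3.1]{FHZ}}]\label{local}
Let $0<\alpha<1$ and $(u_0,\tau_0)\in D(A)\times H^2$. Then \eqref{OB} has a unique strong solution on some interval $[0,T]$, where $T$ is bounded below in terms of $\Omega$, $\alpha$ and the norm of the data.
\end{proposition}

The proofs for exterior domains apply also when the obstacle is empty. The next lemma describes a boundary layer of thickness $\nu$.

\begin{lemma}\label{layer}
Let $k\in H^1\cap L^2_\sigma$, $0<\nu\le1$ and $\omega=(1+\nu^2A)^{-1}k$. Then
\[
\|\omega-k\|\les\nu^{1/2}\|k\|_{H^1},\qquad\|\omega\|_{H^j}\les\nu^{1/2-j}\|k\|_{H^1}\quad(j=1,2,3).
\]
\end{lemma}

\begin{proof}
Let $Y^2=\|\nabla\omega\|^2+\nu^2\|A\omega\|^2=-(k,\Delta\omega)$. Integration by parts, the trace inequality and Lemma \ref{stokes} give
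\[
Y^2\les\|k\|_{H^1}\|\nabla\omega\|^{1/2}\|\nabla\omega\|_{H^1}^{1/2}\les\nu^{-1/2}\|k\|_{H^1}Y.
\]
Now use $\|\omega\|\le\|k\|$, $\nu^2A\omega=k-\omega$ and Lemma \ref{stokes} again.
\end{proof}

For the rest of this section, $u$ is the velocity of a strong solution on $[0,T]$, and
\[
L=\nabla u,\qquad\dot f=D_tf=\partial_tf+u\cdot\nabla f,\qquad\Lambda v=\dot v-Lv .
\]
The flow $\Psi$ of $u$ preserves volume and fixes $\partial\Omega$ pointwise. Composition with it is an isomorphism of $H^k$ for $k\le3$, and $\dot f\circ\Psi=\partial_t(f\circ\Psi)$. Direct calculation gives
\begin{gather}
D_t\nabla v=\nabla\dot v-(\nabla v)L,\qquad D_t\dv S=\dv(\dot S-SL^\top),\label{comm}\\
\dv\Lambda v=D_t\dv v,\qquad\dv\dot u=\tr L^2,\label{lie}\\
(\nabla f)g-(\nabla g)f+f\dv g-g\dv f=\curl(f\times g).\label{curl}
\end{gather}
Moreover,
\begin{equation}\label{commP}
[D_t,\hp]f=\hp(L^\top\hq f)+\hq(L\hp f).
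\end{equation}
Indeed, $u\cdot\nabla v-Lv\in L^2_\sigma$ for $v\in H^1\cap L^2_\sigma$, and $u\cdot\nabla g+L^\top g=\nabla(u\cdot g)$ for $g\in H^1\cap G_2$. This proves \eqref{commP} for regular $f$. Approximating $f\circ\Psi$, we obtain it whenever $f,\dot f\in L^1L^2$.

\begin{lemma}\label{transport}
Let $0<\mu\le1$, $k\in\{0,1,2\}$, $1\le q\le\infty$ and $f\in L^qH^k$. For given $g(0)\in H^k$, the equation $\mu\dot g+g=f+\mu L*g$ has a unique solution $g\in C([0,T];H^k)$. It inherits zero boundary values from $f$ and $g(0)$. If $\|L\|_{L^2H^2}\le1$, then
\begin{align*}
\|g\|_{L^qH^k}&\les\mu^{1/q}\|g(0)\|_{H^k}+\|f\|_{L^qH^k},\\
\|g\|_{L^\infty H^k}&\les\|g(0)\|_{H^k}+\mu^{-1/q}\|f\|_{L^qH^k}.
\end{align*}
\end{lemma}

\begin{proof}
For $g\circ\Psi$ this is a linear ordinary differential equation in $H^k$. By \eqref{comm} and \eqref{prod},
\[
\tfrac d{dt}\|g\|_{H^k}+\mu^{-1}\|g\|_{H^k}\le C\|L\|_{H^2}\|g\|_{H^k}+\mu^{-1}\|f\|_{H^k}.
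\]
Since $C\int_s^t\|L\|_{H^2}\le(t-s)/(2\mu)+C^2/2$, the inequalities of Gronwall and Young yield the estimates.
\end{proof}

We turn to the structure of $g_a$. For a matrix $F$ with symmetric part $F^s$ let
\[
\cS(\tau)F=F\tau+(a-1)(F^s\tau+\tau F^s).
\]
Then $-g_a(\tau,F)=\cS(\tau)F+\tau F^\top$. Hence, if $\dv v=0$,
\begin{equation}\label{structure}
\dv\big(v\cdot\nabla\tau+g_a(\tau,\nabla v)\big)=v\cdot\nabla\dv\tau-\dv(\cS(\tau)\nabla v).
\end{equation}
In particular, solutions of \eqref{OB} satisfy
\begin{equation}\label{divtau}
D_t\dv\tau+\dv\tau=\alpha\Delta u+\dv(\cS(\tau)L).
\end{equation}
Given $\tau\in H^2$ and $P\in H^1\cap G_2$, define
\begin{gather*}
\cC v=\dv(\cS(\tau)\nabla v)+(\nabla v)^\top P,\qquad\cA=\Delta+\cC,\\
\fa(v,\phi)=(\nabla v+\cS(\tau)\nabla v,\nabla\phi)-(P,(\nabla v)\phi),\qquad v,\phi\in H^1_0 .
\end{gather*}
Thus $\fa(v,\phi)=-(\cA v,\phi)$ if $v\in H^2$, and
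\begin{equation}\label{Cbound}
\|\cC v\|_{H^j}\les(\|\tau\|_{H^2}+\|P\|_{H^1})\|\nabla v\|_{H^{j+1}},\qquad j=0,1 .
\end{equation}
If $\tau$ and $P$ depend on time, then \eqref{comm} gives
\begin{equation}\label{commC}
\begin{split}
[D_t,\Delta]v&=\dv(L*\nabla v),\\
[D_t,\cC]v&=\dv\big(\dot\tau*\nabla v+\tau*L*\nabla v\big)+\dot P*\nabla v+P*L*\nabla v .
\end{split}
\end{equation}

\begin{lemma}\label{form}
Let $\|\tau\|_{L^\infty H^2}+\|P\|_{L^\infty H^1}$ be small, and let
\[
\kappa=\|L\|_{H^2}+\|\dot\tau\|_{H^2}+\|\dot P\|_{H^1}\in L^2(0,T).
\]
Then $\fa$ is symmetric on $V$ and $\frac12\|\nabla v\|^2\le\fa(v,v)\le2\|\nabla v\|^2$. The commutators in \eqref{commC} are bounded in $L^2$ by $C\kappa\|\nabla v\|_{H^1}$. If $y\in C([0,T];V)$ and $\Lambda y\in L^2(0,T;V)$, then
\[
\tfrac d{dt}\fa(y,y)=2\fa(y,\Lambda y)+O(\kappa\|\nabla y\|^2).
\]
\end{lemma}

\begin{proof}
The expression $\cS(\tau)F:G=\tr(F\tau G^\top)+2(a-1)\tr(F^s\tau G^s)$ is symmetric in $F$ and $G$. For solenoidal test functions, $(\nabla v)\phi-(\nabla\phi)v$ is orthogonal to $P$ by \eqref{curl}. Symmetry on $V$ follows by density. The bounds follow from \eqref{prod} and from $|(P,(\nabla v)\phi)|\le\|P\|_{L^3}\|\nabla v\|\|\phi\|_{L^6}$. For the last assertion, apply $D_t$ under the integral and use \eqref{comm}, $\dot y=\Lambda y+Ly$ and $\|Ly\|_{H^1}\les\kappa\|\nabla y\|$.
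\end{proof}

Finally, for $h>0$ we introduce norms which control one material derivative on time scales larger than $h$:
\begin{align*}
\|f\|_{\cK_0}&=\inf_g\big(\|g(0)\|+\|g\|_{L^1L^2}+\|\dot g\|_{L^1L^2}+h^{-1}\|f-g\|_{L^1L^2}\big),\\
\|f\|_{\cK_1}&=\inf_g\big(\|g(0)\|_{H^{1/2}}+\|g\|_{L^2H^1}+\|\dot g\|_{L^2L^2}+h^{-1}\|f-g\|_{L^2L^2}\big),\\
\|f\|_{\cK_2}&=\inf_g\big(\|g(0)\|_{H^{3/2}}+\|g\|_{L^2H^2}+\|\dot g\|_{L^2H^1}+h^{-1}\|f-g\|_{L^2H^1}\big)\\
&\qquad+\|f\|_{L^2H^2}+\|f\|_{L^\infty H^1}.
\end{align*}
We call $g$ an \emph{approximant} of $f$. We also put $\|f\|_{\cB_j}=\|f\|_{L^\infty H^j}+\|\dot f\|_{L^2H^j}$.

\begin{lemma}\label{calc}
Let $\|L\|_{L^2H^2}\le1$. The following holds with constants independent of $h$ and $T$.
\begin{enumerate}
\item $\cK_2\subset\cK_1$, $\nabla\cK_2\subset\cK_1$, and $\hp$ is bounded on $\cK_0$ and $\cK_1$.
\item $\cK_2\cdot\cK_j\subset\cK_{j-1}$ and $\cB_2\cdot\cK_j\subset\cK_j$ for $j=1,2$, and $\cB_1\cdot\cK_2\subset\cK_1$.
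\item If $\nu\dot\rho+\rho=f+\nu L*\rho$, then
\[
\|\rho\|_{\cK_1}\les\|f\|_{\cK_1}+\|\rho(0)\|,\qquad\|\rho\|_{\cK_0}\les\|f\|_{\cK_0}+h\|\rho(0)\| .
\]
\item If $h\dot\rho+\rho=f$, then $\|\dot\rho\|_{L^1L^2}+\|\rho\|_{L^2L^2}\les\|f\|_{\cK_0}+\|\rho(0)\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{transport} with $\mu=1$, approximants in $\cK_0$, $\cK_1$, $\cK_2$ are also controlled in $L^\infty L^2\cap L^2L^2$, $L^\infty L^2$, $L^\infty H^1$, respectively. Now a) follows from \eqref{comm} and \eqref{commP}, with the approximants $g$, $\nabla g$ and $\hp g$.

For b), let $f_1\in\cK_2$ and $f_2\in\cK_j$ have approximants $g_1,g_2$. Take $g_1g_2$ as approximant and apply \eqref{prod} to $g_1g_2$, to $\dot g_1g_2+g_1\dot g_2$, and to
\[
f_1f_2-g_1g_2=f_1(f_2-g_2)+(f_1-g_1)g_2 .
\]
If $f_1\in\cB_i$, argue in the same way with $g_1=f_1$.

For c), let $g$ be an approximant of $f$. Then $\rho-g$ solves the same equation with $f$ replaced by $f-g-\nu\dot g+\nu L*g$. Lemma \ref{transport} with $q=2$ and $q=1$ shows that $g$ is also an approximant of $\rho$, with the stated bounds.

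In d), the same argument gives $\|\rho-g\|_{L^1L^2}\les h(\|f\|_{\cK_0}+\|\rho(0)\|)$. This bounds $\rho$ and $\dot\rho=(f-\rho)/h$ in $L^1L^2$, and hence $\rho$ in $L^\infty L^2\cap L^2L^2$.
\end{proof}

\section{Regularized Derivatives of a Local Solution}
\noindent
Let $0<\alpha<1$, assume \eqref{small} with $\ve\le1$, and let $(u,p,\tau)$ be a strong solution on $[0,T]$. We construct fields $w$, $y$ and $\eta$ which take the place of $D_tu$, $D_t^2u$ and $D_t^3u$. They depend on initial values
\[
\bar u_0\in H^3\cap H^1_0,\qquad P_0\in H^1\cap G_2,\qquad d_0\in H^2\cap H^1_0,\qquad y_0\in D(A),
\]
which are chosen in Proposition \ref{initial}.

First, define $\bar u$ and $P$ by
\[
\nu D_t\bar u+\bar u=u,\qquad\nu(\dot P+L^\top P)+P=\alpha\nabla p,\qquad(\bar u,P)(0)=(\bar u_0,P_0).
\]
By \eqref{commP}, $\hp P$ solves a homogeneous linear equation, so $P(t)\in G_2$. The operators $\cC$, $\cA$ and the form $\fa$ are formed with this $P$. Put
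\[
w=D_t\bar u,\qquad\bar L=\nabla\bar u,\qquad E=\frac{\dv\tau-\alpha w-P}\nu,\qquad\Pi=\frac{\nabla p-P}\nu\in G_2 .
\]
Then
\begin{equation}\label{w}
u=\bar u+\nu w,\qquad\dot u=w+\nu\dot w,\qquad(1+\nu\Lambda)w=\partial_tu+L\bar u,
\end{equation}
and $\nu D_t\bar L+\bar L=L-\nu\bar LL$. By Lemma \ref{transport}, $\bar u$ is continuous in $H^3$, $w$ in $H^2$, and $P,E$ in $H^1$. Also $w\in L^2H^3$ and $\dot w\in L^2H^1_0\cap C([0,T];L^2)$. We have
\begin{equation}\label{sys}
\dot w+w+\Pi=\Delta u+E,\qquad\nu\dot E+E=\cC u,\qquad\dot P+P+L^\top P=\alpha\Pi .
\end{equation}
The first and third equations restate the momentum equation and the definition of $P$. For the second, \eqref{divtau} gives
\[
(1+\nu D_t)(\nu E)=\alpha(\dv\tau+\nu\Delta u-\dot u-\nabla p)+\nu\cC u=\nu\cC u .
\]

The field $\Lambda w$ is not solenoidal. To correct it, let $\tilde L=\bar L-(\tr\bar L)I$ and
\begin{gather*}
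b=Lw+(\tr L^2-2L^2)\bar u+\nu(L\tilde L-D_t\tilde L)w,\\
\nu\Lambda d+d=b,\quad d(0)=d_0,\qquad c=\tilde Lw+d,\qquad z=\Lambda w-c .
\end{gather*}
Then $c\in C([0,T];H^2\cap H^1_0)$. By \eqref{comm}--\eqref{curl},
\[
(1+\nu\Lambda)c=\tilde L\dot u+Lw+(\tr L^2-2L^2)\bar u=\Lambda(L\bar u)-\curl(\dot u\times\bar u).
\]
Together with \eqref{w} and \eqref{lie}, this yields $(1+\nu D_t)\dv z=0$. We shall arrange that $\dv z(0)=0$. Then $z\in L^2(0,T;V)\cap C([0,T];L^2_\sigma)$.

The second regularization is defined by
\begin{gather*}
h\Lambda\bar w+\bar w=w+hc,\qquad\bar w(0)=w(0)-hy_0,\\
y=\frac{w-\bar w}h,\qquad\eta=\Lambda y,\qquad\xi=\eta+y+\nu Ay .
\end{gather*}
It follows that
\begin{equation}\label{y}
w=\bar w+hy,\qquad z=y+h\eta,\qquad D_t\bar w=y+c+L\bar w .
\end{equation}
By \eqref{lie}, $\dv y=0$. Hence $y\in C([0,T];D(A))$ and $\eta\in L^2(0,T;V)\cap C([0,T];L^2_\sigma)$.

Before choosing the initial values, we express compatibility in terms of material derivatives. For $(u_*,\tau_*)\in(H^3\cap V)\times H^2$ let
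\begin{gather*}
L_*=\nabla u_*,\qquad u_1=v_1+L_*u_*,\qquad P_*=\dv\tau_*-u_1\in G_2,\\
e_*=3L_*u_1+(\tr L_*^2-2L_*^2)u_*,\qquad z_*=\hp(\cA_*u_*-u_1-e_*),
\end{gather*}
where $\cA_*=\Delta+\cC_*$ is formed with $(\tau_*,P_*)$.

\begin{lemma}\label{compat}
If $v_1\in D(A)$, then $z_*-v_2\in V$. If moreover $r=\|u_*\|_{H^3}+\|v_1\|_{H^2}\le1$, then $\|z_*-v_2\|_{H^1}\les r^2$.
\end{lemma}

\begin{proof}
Let $n=(\nabla v_1)u_*+L_*v_1+(\nabla u_1)u_*\in H^1_0$. Using \eqref{structure} and $\hp(u_*\cdot\nabla P_*)=-\hp(L_*^\top P_*)$, we find
\[
v_2+\hp n=\hp(\dv\sigma_1+u_*\cdot\nabla u_1)=\hp(\cA_*u_*-u_1).
\]
Since $\dv u_1=\tr L_*^2$, \eqref{curl} shows that $n-e_*\in V$. Thus $z_*-v_2=n-e_*$.
\end{proof}

\begin{remark}\label{many}
Every small solution of the linearized compatibility conditions is quadratically close to a compatible pair. Indeed, let $u^\circ\in D(A)$ with $Au^\circ\in V$, let $\tau^\circ\in H^2$ with $\hp\dv\tau^\circ\in D(A)$, and let $r=\|u^\circ\|_{H^3}+\|\tau^\circ\|_{H^2}+\|\hp\dv\tau^\circ\|_{H^2}$ be small. Set $u_*=u^\circ+\phi$ and $\tau_*=\tau^\circ+2D(\zeta)$, where
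\[
(1+A)\zeta=-\hp(L_*u_*),\qquad(1+A)\phi=\hp(\cC_*u_*-L_*u_*-e_*).
\]
The right-hand sides are continuous polynomial maps of $(u_*,\tau_*)\in H^3\times H^2$ into $H^1$ which vanish to second order. The contraction principle gives $\phi,\zeta\in H^3\cap V$ of size $O(r^2)$. Then $v_1=\hp\dv\tau^\circ+\zeta\in D(A)$ and $z_*=\phi-Au^\circ-v_1\in V$. So $(u_*,\tau_*)$ is compatible and $[u_*,\tau_*]\les r$.
\end{remark}

\begin{proposition}\label{initial}
One can choose $\bar u_0,P_0,d_0,y_0$ such that $\dv z(0)=0$ and, at $t=0$,
\begin{align}
\|\bar u\|_{H^2}+\|(\bar L,w)\|_{H^{3/2}}+h\|(\bar L,w)\|_{H^2}&\les\ve,\label{I1}\\
\|P\|_{H^1}+\|E\|+h\|E\|_{H^1}+h^{-1}\|E-\cC\bar u\|&\les\ve,\label{I2}\\
\|d\|+h\|d\|_{H^1}+\nu\|d\|_{H^2}+h^{-1}\|d-b\|&\les\ve,\label{I3}\\
\|y\|_{H^1}+\|\eta\|+\|\xi\|+\|\bar w\|_{H^2}&\les\ve.\label{I4}
\end{align}
\end{proposition}

\begin{proof}
In this proof, $O_j(s)$ denotes a function whose $H^j$-norm is at most $Cs\ve$. Write $u_0=u_*+\nu u^\sharp$ and $\tau_0=\tau_*+\nu\tau^\sharp$, and set
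\[
k=\hp(\Delta u_*+\dv\tau^\sharp-2L_*u^\sharp)-z_*=O_1(1),\qquad\chi=2L_*u^\sharp-e_*=O_2(1).
\]
The momentum equation reads
\begin{equation}\label{udot}
\dot u=\hp(\nu\Delta u+\dv\tau)+\hq(Lu).
\end{equation}
Since $\hq((\nabla u^\sharp)u_*)=\hq(L_*u^\sharp)$, it gives
\begin{equation}\label{udot0}
\dot u(0)=u_1+\nu(k+\chi+z_*+e_*)+O_0(\nu^2).
\end{equation}
Let $\omega=(1+\nu^2A)^{-1}k$. Let $\psi=u_1+\nu\chi-u^\sharp\in H^2\cap H^1_0$ and $\psi_\nu=(1-\nu^2\Delta_D)^{-1}\psi$, where $\Delta_D$ is the Dirichlet Laplacian. The spectral theorem and elliptic regularity give $\psi_\nu-\psi=O_j(\nu^{2-j})$ for $j\le2$, and $\psi_\nu=O_3(\nu^{-1})$. We choose
\[
\bar u_0=u_*-\nu\psi_\nu-\nu^2\omega,\qquad\text{so that}\qquad w_0:=w(0)=u_1+\nu\chi+\nu\omega+\psi_\nu-\psi .
\]
By Lemma \ref{layer}, $\bar u_0-u_*$ is $O_2(h)$ and $O_3(h^{-1})$, and $w_0-u_1$ is $O_1(h)$ and $O_2(h^{-1})$. Interpolation yields \eqref{I1}. By \eqref{w} and \eqref{udot0},
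\begin{equation}\label{wdot0}
\dot w(0)=z_*+e_*+(k-\omega)+O_0(\nu)=z_*+e_*+O_0(h).
\end{equation}

Next, let $P_0=\hq(\dv\tau_0-\alpha w_0-\nu\cC_*u_*)$. Then $P_0-P_*$ and $\nu E(0)$ are $O_1(h)$, and $\hq E(0)=\hq\cC_*u_*$. By \eqref{sys} and \eqref{wdot0},
\[
\hp E(0)=\hp(z_*+e_*+u_1-\Delta u_*)+O_0(h)=\hp\cC_*u_*+O_0(h).
\]
As $\cC\bar u(0)=\cC_*u_*+O_0(h)$, we obtain \eqref{I2}.

We choose $d_0=c_0-\tilde L(0)w_0$, where $c_0\in H^2\cap H^1_0$ is given by
\[
\nu c_0=L_*\bar u_0+\nu\tilde L(0)u^\sharp-(w_0-\nu\omega-v_1).
\]
By \eqref{w} and \eqref{curl}, $\nu z(0)=\partial_tu(0)-v_1-\nu\omega+\nu\curl(u^\sharp\times\bar u_0)$, which is divergence free. Both $\nu c_0$ and $\nu d_0$ are $O_2(1)$. Inserting $\bar u_0=u_*+\nu(u^\sharp-w_0)$, we get
\[
c_0=2L_*u^\sharp-L_*u_1-\chi+O_0(h)=e_*-L_*u_1+O_0(h).
\]
At $t=0$ the fields $L-L_*$, $\bar L-L_*$ and $\nu\bar L$ are $O_1(h)$, and $\nu D_t\bar L=L-\bar L-\nu\bar LL$. Products of three $H^1$-functions lie in $L^2$. Hence both $b(0)$ and $d_0$ equal $e_*-2L_*u_1+O_0(h)$. This and interpolation prove \eqref{I3}. By \eqref{wdot0}, we also have $z(0)=z_*+O_0(h)$.

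Finally, $z_*\in V$ by Lemma \ref{compat}. So $\zeta=(1+\nu A)^{-1}z_*$ satisfies $\zeta=O_1(1)$, $h\zeta=O_2(1)$ and $\zeta-z_*=O_0(h)$. Take $y_0=\zeta+h\omega$. Then $y_0=O_1(1)$, $\nu y_0=O_2(1)$,
\[
\bar w(0)=w_0-\nu\omega-h\zeta=O_2(1),\qquad\eta(0)=h^{-1}(z(0)-y_0)=O_0(1).
\]
This proves \eqref{I4}.
\end{proof}

\section{Proof of the Main Theorem}
\noindent
We keep the setting of Section 3, with the initial values of Proposition \ref{initial}, and define
\begin{align*}
N(T)={}&\|(u,\tau)\|_{L^\infty H^2}+\|P\|_{L^\infty H^1}+\|(L,\tau,w,\bar w)\|_{L^2H^2}\\
&+\|(\dot w,y)\|_{L^2H^1}+\|\eta\|_{L^2L^2}.
\end{align*}
This function is finite and continuous, and $N(0)\les\ve$. Theorem \ref{main} rests on the following a priori estimate.

\begin{proposition}\label{apriori}
There is $\delta_1>0$, depending only on $\Omega$, such that $M:=\ve+N(T)\le\delta_1$ implies $M\les R:=\ve+M^2$.
\end{proposition}

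\begin{proof}
Note that $R\les M$. Initial values are always estimated by Proposition \ref{initial}.

\smallskip\noindent
\emph{Step 1: The coefficients.}
By \eqref{sys}, \eqref{Cbound} and Lemma \ref{transport},
\begin{equation}\label{E}
\|E\|_{L^2H^1}\les R,\qquad\|(\Pi,P,\dot P)\|_{L^2H^1}\les M .
\end{equation}
Since $\dot\tau=2\alpha D(u)-\tau+\tau*L$, it follows that $\|\kappa\|_{L^2(0,T)}\les M$. Lemma \ref{transport} also gives
\[
\|(\bar u,\nu\bar L)\|_{L^\infty H^2}+\|\bar L\|_{L^2H^2}+\|w\|_{L^\infty H^1}\les M .
\]
We take $\bar L$, $w$, $\tau$, $P$ and $y$ as their own approximants, $\bar L$ as approximant of $L=\bar L+\nu\nabla w$, and $y$ as approximant of $z=y+h\eta$. We have
\[
D_t\bar L=\nabla w-\bar LL,\qquad\dot L=\nabla w-L^2+\nu\nabla\dot w,\qquad D_t(\nu\bar L)=L-\bar L-\nu\bar LL,
\]
and $\|\nu\nabla\dot w\|_{\cK_1}\le hM$, with approximant $0$. Lemma \ref{calc} a), b) now shows that
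\begin{align}
\|f\|_{\cK_2}+\|\dot f\|_{\cK_1}&\les M\qquad\text{for }f\in\{L,\bar L,w\},\label{first}\\
\|f\|_{\cB_2}+\|\dot f\|_{\cK_2}&\les M\qquad\text{for }f\in\{\bar u,\nu\bar L,\tau\},\label{second}\\
\|P\|_{\cB_1}+\|(P,y,z,\bar w)\|_{\cK_1}&\les M.\label{third}
\end{align}

\smallskip\noindent
\emph{Step 2: The remainders.}
Each term of $Lw$, $\tilde Lw$ and $b$ is a product of two factors from \eqref{first} and at most one factor from \eqref{second}. Such a product is $O(M^2)$ in $Y:=L^1H^2\cap L^2H^1\cap\cK_0\cap\cK_1$, and its material derivative is $O(M^2)$ in $\cK_0$. We apply Lemma \ref{transport} and Lemma \ref{calc} c) to $d$. We also apply Lemma \ref{calc} c) to $\Lambda d=(b-d)/\nu$, which solves $(1+\nu\Lambda)\Lambda d=\Lambda b$. In view of \eqref{I3}, this gives
\begin{equation}\label{c}
\|(Lw,c)\|_Y+\|D_t(Lw,c)\|_{\cK_0}\les R .
\end{equation}
Next, $\Delta u$ and $\cC u$ are $O(M)$ in $\cK_1$. By \eqref{sys} and Lemma \ref{calc}, the same holds successively for $E$, $\Pi$ and $\dot P$. Therefore \eqref{commC} shows that $[D_t,\Delta]\bar u$ and $[D_t,\cC]\bar u$ are $O(M^2)$ in $\cK_0$. The field
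\[
G=\dot E-\cC w=\nu^{-1}(\cC\bar u-E)\qquad\text{solves}\qquad\nu\dot G+G=[D_t,\cC]\bar u,
\]
and $h\|G(0)\|\les\ve$ by \eqref{I2}. Thus $\|G\|_{\cK_0}\les R$. Let
\[
m=\hp(\Delta\bar u+E)=\hp(\dot w+w-\nu\Delta w).
\]
Then $\dot m-\hp\cA w=\hp([D_t,\Delta]\bar u+G)+[D_t,\hp](\Delta\bar u+E)$, and \eqref{commP} yields
\begin{equation}\label{m}
\|\dot m-\hp\cA w\|_{\cK_0}\les R .
\end{equation}

\smallskip\noindent
\emph{Step 3: The equation for $y$.}
By \eqref{y} and $z=\hp(\dot w-Lw-c)$,
\begin{equation}\label{hxi}
h\xi=m-\hp(Lw+c)-\hp(y+\bar w-\nu\Delta\bar w).
\end{equation}
Again by \eqref{y},
\begin{align*}
D_t\hp(y+\bar w-\nu\Delta\bar w)={}&\xi+\hp(Ly+L\bar w+c)+[D_t,\hp](y+\bar w)\\
&-\nu\big\{\hp\Delta(c+L\bar w)+\hp[D_t,\Delta]\bar w+[D_t,\hp]\Delta\bar w\big\}.
\end{align*}
The expression in braces is $O(R)$ in $L^1L^2$. By \eqref{third} and \eqref{c}, all terms on the right except $\xi$ are therefore $O(R)$ in $\cK_0$. Applying $D_t$ to \eqref{hxi} and using \eqref{c} and \eqref{m}, we obtain
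\[
h\dot\xi+\xi=\hp\cA w+f,\qquad\|f\|_{\cK_0}\les R .
\]
On the other hand, $D_t\hp\cA\bar w=\hp\cA y+F_1$, where
\[
F_1=\hp\cA(c+L\bar w)+\hp[D_t,\cA]\bar w+[D_t,\hp]\cA\bar w
\]
is $O(R)$ in $L^1L^2$. Since $w=\bar w+hy$, the field $\rho=\xi-\hp\cA\bar w$ solves $h\dot\rho+\rho=f-hF_1$. Lemma \ref{calc} d) gives, with $F=F_1+\dot\rho$,
\begin{equation}\label{wave}
\dot\xi=\hp\cA y+F,\qquad\|F\|_{L^1L^2}+\|\xi-\hp\cA\bar w\|_{L^2L^2}\les R .
\end{equation}

\smallskip\noindent
\emph{Step 4: Energy estimates of highest order.}
We multiply \eqref{wave} by $\xi=\eta+y+\nu Ay$. By Lemma \ref{form},
\[
\tfrac12\tfrac d{dt}\big(\|\xi\|^2+\fa(y,y)\big)+\fa(y,y)+\nu\|Ay\|^2=(F,\xi)+\nu(\cC y,Ay)+O(\kappa\|\nabla y\|^2).
\]
Since $\|\cC y\|\les M(\|Ay\|+\|\nabla y\|)$, the second term on the right can be absorbed. The last one is at most $(\frac18+C\kappa^2)\|\nabla y\|^2$. Gronwall's inequality and Lemma \ref{stokes} yield
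\begin{equation}\label{en1}
\|\nabla y\|_{L^\infty L^2\cap L^2L^2}+h\|\nabla y\|_{L^2H^1}\les R .
\end{equation}
For fixed $\phi\in V$, equation \eqref{wave} says that
\[
\tfrac d{dt}\big[(\eta+y,\phi)+\nu(\nabla y,\nabla\phi)\big]+\fa(y,\phi)=(F,\phi)+(\xi,u\cdot\nabla\phi).
\]
Here $\partial_ty=\eta+Ly-u\cdot\nabla y\in L^2(0,T;V)$. Thus $\partial_t\eta\in L^2(0,T;V')+L^1L^2$, and mollification in time allows us to take $\phi=\eta$. We get
\begin{align*}
\tfrac12\tfrac d{dt}\|\eta\|^2&+\fa(y,\eta)+\|\eta\|^2+\nu\|\nabla\eta\|^2\\
&=(F-Ly,\eta)+\nu(\nabla(u\cdot\nabla y-Ly),\nabla\eta)+\nu(Ay,u\cdot\nabla\eta)\\
&\le\|F\|\|\eta\|+CM\|\nabla y\|\|\eta\|+CM\nu\|\nabla y\|_{H^1}\|\nabla\eta\| .
\end{align*}
Using Lemma \ref{form} and \eqref{en1}, we conclude that
\begin{equation}\label{en2}
\|\eta\|_{L^\infty L^2\cap L^2L^2}+h\|\nabla\eta\|_{L^2L^2}\les R .
\end{equation}

\smallskip\noindent
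\emph{Step 5: Energy estimates of lowest order.}
From \eqref{OB} and \eqref{divtau} we obtain
\begin{align*}
\tfrac d{dt}\big(\alpha\|u\|^2+\tfrac12\|\tau\|^2\big)+2\alpha\nu\|L\|^2+\|\tau\|^2&=-(g_a(\tau,L),\tau),\\
\tfrac d{dt}\big(\tfrac12\|u\|^2-(\tau,L)\big)+\|L\|^2&=-(\tau,\nabla\dot u)-(\cS(\tau)L,L).
\end{align*}
The first identity gives $\|\tau\|_{L^\infty L^2\cap L^2L^2}\les R$. Since $\|\dot u\|_{L^2H^1}\les M$, the second gives $\|u\|_{L^\infty L^2}^2+\|L\|_{L^2L^2}^2\les RM$. By interpolation,
\begin{equation}\label{low}
R+\|u\|_{L^\infty L^2}+\|(L,\tau)\|_{L^2H^1}\les R_1:=R^{1/4}M^{3/4}.
\end{equation}

\smallskip\noindent
\emph{Step 6: Conclusion.}
We show that $N(T)\les R_1$. By \eqref{udot}, \eqref{low} and Lemma \ref{transport}, $\dot u$ and $w$ are $O(R_1)$ in $L^2L^2$. So is $z=\hp(\Delta u+E-w-Lw-c)$. Now \eqref{en1}, \eqref{en2}, \eqref{c} and the identities $z=y+h\eta$ and $\dot w=z+Lw+c$ give
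\[
\|(y,z,\dot w)\|_{L^2H^1}+h\|y\|_{L^2H^2}+\|\xi\|_{L^2L^2}\les R_1 .
\]
By \eqref{wave}, $\hp\Delta w=\hp\cA\bar w-\hp\cC\bar w-hAy$ is $O(R_1)$ in $L^2L^2$. Let $\beta$ solve $\nu\Lambda\beta+\beta=L\bar u$ with $\beta(0)=w(0)$. Then $\|\beta\|_{L^2H^2}\les R$, and $w-\beta\in D(A)$ by \eqref{w} and \eqref{lie}. Lemma \ref{stokes} therefore yields $\|(w,\bar w)\|_{L^2H^2}\les R_1$. Applied to $Au=\hp(E-\dot w-w)$, it yields $\|L\|_{L^2H^2}\les R_1$.

Consequently $\Pi$ and $\partial_tu=w+\nu\dot w-Lu$ are $O(R_1)$ in $L^2H^1$. Lemma \ref{transport} gives the required bounds for $P$ and $\tau$. Finally, extension to $\R^3$ and integration by parts show that
\[
\|L\|_{L^\infty H^1}^2\les\|L(0)\|_{H^1}^2+\|L\|_{L^2H^2}\|\partial_tL\|_{L^2L^2}\les R_1^2 .
\]
Thus $M\les R^{1/4}M^{3/4}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The case $\alpha<1$.}
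If $\ve_0$ is small, Proposition \ref{apriori} and the continuity of $N$ give $N(T)\les\ve$ as long as the solution exists. By Proposition \ref{local}, the solution is global and unique, and $\|(u,\tau)\|_X\les\ve$.

\smallskip\noindent
\emph{Existence for $\alpha=1$.}
Consider the solutions with data $(u_*,\tau_*)$ for a sequence $\alpha_k\uparrow1$. They are bounded in $X$, and $\partial_t\tau_k$ is bounded in $L^\infty(J;H^1)$. By the Aubin--Lions lemma, a subsequence converges weakly-$*$, and strongly in $C([0,T];H^1(\Omega\cap B))$ for every $T$ and every ball $B$. The limit $(u,\tau)$ solves \eqref{OB} with $\alpha=1$, and $\|(u,\tau)\|_X\les\ve$. Continuity in $H^2$ follows for $u$ from $u\in L^2H^3$ and $\partial_tu\in L^2H^1$, and for $\tau$ from Lemma \ref{transport}. Since $\dot u_k-w_k=\nu_k\dot w_k$ and $\nabla p_k-P_k=\nu_k\Pi_k$ tend to zero, the bound for $N$ and \eqref{E} also give, with $P=\nabla p$,
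\begin{equation}\label{maxwell}
\|\dot u\|_{L^2(J;H^2)}+\|P\|_{L^\infty(J;H^1)}+\|\kappa\|_{L^2(J)}\les\ve .
\end{equation}

\smallskip\noindent
\emph{Uniqueness for $\alpha=1$ and convergence.}
We form $D_t$, $\Lambda$ and $\fa$ with the Maxwell solution $(u,\tau,P)$ just constructed. Let $(\hat u,\hat\tau)$ be any strong solution on $[0,T]$ with parameter $\alpha=1-\nu\in(0,1]$. Put $\hat L=\nabla\hat u$, $U=\hat u-u$ and $\Sigma=\hat\tau-\tau$. Then
\[
\hp(\dot U+\hat LU-\dv\Sigma-\nu\Delta\hat u)=0,\qquad\dot\Sigma+\Sigma=BU+F,
\]
where
\[
Bv=2D(v)-g_a(\tau,\nabla v)-v\cdot\nabla\tau,\qquad F=-U\cdot\nabla\Sigma-g_a(\Sigma,\hat L)-2\nu D(\hat u).
\]
Let $y\in C([0,T];D(A))$ now denote the solution of $\Lambda y+y=U$, $y(0)=0$. Put $\eta=\Lambda y$, $r=\Sigma-By$, and
\begin{gather*}
\cD=\|\eta\|^2+\|\nabla y\|^2+\|r\|^2,\qquad\hat\kappa=\kappa+\|\dot u\|_{H^2}+\|\hat L\|_{H^2}+\|\Sigma\|_{H^2},\\
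\cE=\tfrac12\|U\|^2+\tfrac12\|\eta\|^2+\fa(y,y)+2(r,\nabla y)+10\|r\|^2 .
\end{gather*}
Then $\cE$ is comparable to $\|U\|^2+\cD$. Since $\|Bv\|\les\|\nabla v\|$ on $H^1_0$, we have $\|\Sigma\|^2\les\cE$. The inequalities $\|U\|_{L^\infty}^2\les\|U\|\|U\|_{H^3}$ and $\|\nabla\Sigma\|^2\les\|\Sigma\|\|\Sigma\|_{H^2}$ give $\|U\cdot\nabla\Sigma\|\les\hat\kappa\cE^{1/2}$. By \eqref{comm}, $\|[D_t,B]y\|\les\kappa\|\nabla y\|$. Hence
\begin{equation}\label{r}
\|\dot r+r\|=\|F-B(Ly)-[D_t,B]y\|\les\Gamma:=\hat\kappa(\cE^{1/2}+\nu).
\end{equation}
By \eqref{structure} and $\dv\tau=\dot u+P$, we have $\hp\dv By=\hp(\cA y-y\cdot\nabla\dot u)$. So for $\phi\in V$,
\[
(\dot U,\phi)+\fa(y,\phi)+(r,\nabla\phi)=(\nu\Delta\hat u-\hat LU-y\cdot\nabla\dot u,\phi).
\]
We take $\phi=U+\eta=2\eta+y$. The right-hand side is $O(\Gamma\cD^{1/2})$, because $\|\hat LU\|+\|y\cdot\nabla\dot u\|\les\hat\kappa\cD^{1/2}$ and $(\Delta\hat u,y)=-(\hat L,\nabla y)$. Up to errors of the same size, Lemma \ref{form} and \eqref{r} give
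\begin{align*}
(\dot U,\phi)&=\tfrac12\tfrac d{dt}(\|U\|^2+\|\eta\|^2)+\|\eta\|^2,\\
\fa(y,\phi)&=\tfrac d{dt}\fa(y,y)+\fa(y,y),\\
(r,\nabla\phi)&=2\tfrac d{dt}(r,\nabla y)+3(r,\nabla y),\\
0&=10\tfrac d{dt}\|r\|^2+20\|r\|^2 .
\end{align*}
We add these relations. Since $\|\eta\|^2+\fa(y,y)+3(r,\nabla y)+20\|r\|^2\gtrsim\cD$, Young's inequality yields $\frac d{dt}\cE\les\hat\kappa^2(\cE+\nu^2)$. With $K=\|\hat\kappa\|_{L^2(0,T)}$, it follows that
\[
\|(U,\Sigma)\|_{L^\infty L^2}\les e^{CK^2}\big(\|(U,\Sigma)(0)\|+\nu K\big).
\]
For $\nu=0$ this proves uniqueness. For the solutions in a) we have $K\les\ve$ for all $T$, by \eqref{maxwell}, and b) follows.
\end{proof}

\section{Sharpness of the Assumptions}

\begin{proof}[Proof of Theorem \ref{sharp} a)]
The compactness argument of Section 4 gives a strong solution for $\alpha=1$ with data $(u_0,\tau_0)$ and $\|(u,\tau)\|_X\les\delta$. We work on $[0,1]$. Whenever a function is said to lie in a space, its norm there is $O(\delta)$.

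Let $w=\dot u$, $P=\nabla p=\dv\tau-w$ and $e=3Lw+(\tr L^2-2L^2)u$. By \eqref{udot}, \eqref{divtau} and \eqref{commP}, we have $w,P\in L^\infty H^1$, $\dot w\in L^2L^2$ and $\hp(\dot w+w)=\hp\cA u$. By \eqref{curl} and \eqref{commP}, $\dot w-e=\Lambda\partial_tu+\curl(w\times u)$ takes values in $L^2_\sigma$. Hence
\begin{equation}\label{z}
z:=\dot w-e=\hp(\cA u-w-e)\in L^2H^1 .
\end{equation}
Thus $\dot w\in L^2H^1$. As $w$ vanishes on $\partial\Omega$, so does $\dot w$, and $z\in L^2(0,1;V)$. The intermediate derivative theorem \cite[Chapter 1]{LM} states that $L^2(0,1;H^3)\cap H^2(0,1;H^1)\subset H^1(0,1;H^2)$. Applied to $u\circ\Psi$, it gives $w\in L^2H^2$.

Let $\cK_j^0$ be defined like $\cK_j$, but with $g=f$ and without the initial term. Since $T=1$, the bounds in $L^\infty L^2$ and $L^\infty H^1$ used in Lemma \ref{calc} hold without initial terms. So parts a) and b) of that lemma remain true, and in addition $\cK_1^0\subset\cK_0^0$. We have $u,\tau\in\cB_2$, $P\in\cB_1$ and $L,w,\tau,\dot\tau\in\cK^0_2$. By \eqref{z} and \eqref{divtau}, it follows successively that $\cA u,e,z,\dot w,\dot P\in\cK^0_1$. Hence $\dot e$ and $[D_t,\cA]u$ lie in $\cK^0_0$. Differentiating \eqref{z}, we find
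\begin{equation}\label{Lz}
\Lambda z=\hp\cA w+f,\qquad f\in L^\infty L^2,\quad\dot f\in L^1L^2 .
\end{equation}

Let $\Phi(t)$ be the solution operator of $\Lambda\phi=0$. It is an isomorphism of $L^2_\sigma$ and of $V$, uniformly in $t\in[0,1]$. For $\phi=\Phi\phi_0$ with $\phi_0\in V$, we differentiate the identity $(\Lambda z,\phi)+\fa(w,\phi)=(f,\phi)$. Since $\dot w=z+e$ and $e\in L^1H^2$, we obtain
\begin{gather*}
\tfrac d{dt}(\Lambda z,\phi)+\fa(z,\phi)=(F,\phi),\\
F=\cA e+[D_t,\cA]w+\dot f+L^\top(\cA w+f)\in L^1L^2 .
\end{gather*}
Thus $Z=\Phi^{-1}z\in L^2(0,1;V)\cap H^1(0,1;L^2_\sigma)$ solves
\[
(\mathsf MZ')'+\mathsf BZ=\Phi^*\hp F,\qquad\mathsf M=\Phi^*\Phi,\quad\langle\mathsf B\phi,\psi\rangle=\fa(\Phi\phi,\Phi\psi).
\]
By Lemma \ref{form}, $\mathsf M:L^2_\sigma\to L^2_\sigma$ and $\mathsf B:V\to V'$ are symmetric, and their derivatives are bounded by $C\kappa$. Adding the identity to $\mathsf B$ and $Z$ to the right-hand side, we may assume that both are uniformly coercive. Denote the new right-hand side by $H\in L^1L^2$.

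For $0<s,t<\frac12$ let $g_s(t)=s^{-1}\int_t^{t+s}g$. Then
\begin{gather*}
(\mathsf MZ_s')'+\mathsf BZ_s=H_s-q_1'-q_2,\\
q_1=(\mathsf MZ')_s-\mathsf MZ_s',\qquad q_2=(\mathsf BZ)_s-\mathsf BZ_s .
\end{gather*}
We have $q_2'=(\mathsf B')_sZ(\cdot+s)-\mathsf B'Z_s$, and a similar formula holds for $q_1'$. So $q_1$ and $q_2$ are $O(\delta)$ in $W^{1,1}(0,\frac12;L^2_\sigma)$ and $W^{1,1}(0,\frac12;V')$, respectively. We test with $Z_s'\in L^2(0,\frac12;V)$ and integrate the term with $q_2$ by parts. For $\cE_s=(\mathsf MZ_s',Z_s')+\langle\mathsf BZ_s,Z_s\rangle$ this gives
\[
\sup\cE_s-\inf\cE_s\les\delta\sup\cE_s+\delta\sup\cE_s^{1/2}.
\]
Since $\int\cE_s\,dt\les\delta^2$, we get $\sup\cE_s\les\delta^2$. Letting $s\to0$ and using \eqref{Lz}, we find
\[
\|z(t)\|_{H^1}+\|\hp\cA w(t)\|\les\delta\qquad\text{for almost all }t\in(0,\tfrac12).
\]
For almost all such $t$, Lemma \ref{stokes} and \eqref{z} give $\|u\|_{H^3}\les\delta+\delta\|u\|_{H^3}$, so $\|u\|_{H^3}\les\delta$. Applied to $w-Lu\in D(A)$, the lemma gives in the same way $\|w\|_{H^2}\les\delta$. Now $w-Lu$ and $z$ are the fields $v_1$ and $z_*$ of the pair $(u(t),\tau(t))$. By Lemma \ref{compat}, this pair is compatible and $[u(t),\tau(t)]\les\delta$. Finally, $v_1,v_2\in L^2$ depend continuously on the pair in $D(A)\times H^2$. Letting $t\to0$, we obtain the assertion by weak compactness.
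\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} b)]
Let $\varrho$ be a $C^3$ defining function of $\Omega$, and let $\varphi\in C_c^\infty(\R^3)$ have nonzero tangential gradient somewhere on $\partial\Omega$. Then $k=\nabla\varphi\times\nabla\varrho\in H^1\cap L^2_\sigma$ has nonzero trace. Put $\zeta=(1+A)^{-1}k$ and $\sigma=-2D(\zeta)\in H^2$. The field $n=\hp\dv\sigma=k-\zeta$ has the same trace as $k$. Hence, on the strip $\Omega_\nu=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\nu\}$,
\begin{equation}\label{strip}
\|n\|_{L^2(\Omega_\nu)}\gtrsim h\qquad\text{for small }\nu .
\end{equation}
Let $(u,\tau)$ be a solution with data $(0,\lambda\sigma)$ and let $M=\|(u,\tau)\|_X$. We may assume $hM\le1$. Put $\mu=\lambda+hM\le2$. On the time interval $(0,\nu)$ we have $\|L\|_{L^1H^2}\le hM$, and
\[
\tfrac d{dt}\|\tau\|_{H^2}\les\|L\|_{H^2}(1+\|\tau\|_{H^2}),\qquad\|\partial_tu\|_{H^1}\les\|\tau\|_{H^2}+\|L\|_{H^2}(\nu+\|u\|_{H^1}).
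\]
Gronwall's inequality gives $\|\tau\|_{L^\infty H^2}\les\mu$ and $\|u\|_{L^\infty H^1}\les\nu\mu$. By interpolation, $\|u\|_{L^1H^2}\les\nu\mu$. Since $\|\partial_t\tau\|_{H^1}\les\mu+\|u\|_{H^2}$, also $\|\tau-\lambda\sigma\|_{L^\infty H^1}\les\nu\mu$. Integrating the momentum equation over $(0,\nu)$, we obtain
\[
\|u(\nu)-\nu\lambda n\|\les\nu^2\mu .
\]
The no-slip condition and Poincar\'e's inequality in the strip give
\[
\|u(\nu)\|_{L^2(\Omega_\nu)}\les\nu\|\nabla u(\nu)\|\les\nu^2\mu .
\]
By \eqref{strip}, $\nu h\lambda\les\nu^2\mu$, that is, $\lambda\les h\lambda+\nu M$. For small $\nu$ this means $M\gtrsim\lambda/\nu$.
\end{proof}

\end{document}
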